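\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{conj}[lemma]{Conjecture}
\newtheorem{ques}[lemma]{Question}
\newcommand{\Ot}{\widetilde O}
\newcommand{\la}{\operatorname{la}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\df}{\operatorname{def}}

\title{The Linear Arboricity Conjecture for Locally Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear forest is a union of vertex-disjoint paths. In 1980, Akiyama, Exoo and Harary conjectured that the edges of any graph of maximum degree $\Delta$ can be partitioned into $\lceil(\Delta+1)/2\rceil$ linear forests. We prove this exact bound when $\Delta$ is large and every vertex lies in at most $\Delta^{3-\varepsilon}$ four-cycles; the largest possible number is of order $\Delta^3$. In particular, for large $\Delta$ the conjecture holds for graphs excluding any fixed bipartite subgraph. Thus girth five suffices, where earlier results required girth linear in $\Delta$.
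\end{abstract}

\section{Introduction}

One way to understand a graph is to split it into a few pieces of a very simple kind. For cubic graphs this can be done with great precision. Akiyama, Exoo and Harary~\cite{AEH} showed that their edges split into two linear forests, and Thomassen~\cite{Tho} that paths of length at most five suffice. Das, Pokrovskiy and Sudakov~\cite{DPS} used Thomassen's forests to define a random colouring, which they corrected locally to prove Ando's conjecture on isomorphic bisections for large connected cubic graphs. Kronenberg, Letzter, Pokrovskiy and Yepremyan~\cite{KLPY} then showed that in such graphs the two linear forests can themselves be made isomorphic, provided the number of edges is even.

For larger degrees, even the first step of this programme is open. The \emph{linear arboricity} $\la(G)$ is the least number of linear forests that partition the edges of $G$. Counting edges shows that a $\Delta$-regular graph needs more than $\Delta/2$ of them, and the Linear Arboricity Conjecture~\cite{AEH} asserts that this is the only obstacle.

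\begin{conj}\label{conj}
Every graph $G$ of maximum degree $\Delta$ has $\la(G)\le\lceil(\Delta+1)/2\rceil$.
\end{conj}

Alon~\cite{Alon} proved that $\la(G)\le\Delta/2+o(\Delta)$. The error term was improved by Alon and Spencer~\cite{AS}, by Ferber, Fox and Jain~\cite{FFJ}, and by Lang and Postle~\cite{LP}, who reached $O(\sqrt\Delta\log^4\Delta)$. Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser~\cite{CDG} recently obtained the error $O(\log n)$ for $n$-vertex graphs.

The exact bound is known only in special situations. These include $\Delta\le6$ and $\Delta\in\{8,10\}$, planar graphs, random graphs and some classes of dense graphs; see~\cite{CDG} for references. Alon~\cite{Alon} also proved it for even $\Delta$ and girth at least $50\Delta$, a requirement that Mishra lowered to $\Delta$ (see~\cite{AMR}). In this paper we prove the exact bound under a much weaker local condition. A vertex can lie in about $\Delta^3/2$ four-cycles, and we show that any polynomial saving is enough.

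\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is $\Delta_0$ such that the following holds. If $G$ has maximum degree $\Delta\ge\Delta_0$ and each vertex of $G$ lies in at most $\Delta^{3-\varepsilon}$ four-cycles, then $\la(G)\le\lceil(\Delta+1)/2\rceil$.
\end{theorem}

There is no condition on the order of $G$, on its connectivity or on the parity of $\Delta$, and for regular graphs the bound is an equality. We record two consequences. The second settles the conjecture for a wide range of spectral expanders, for which approximate results were given in~\cite{FFJ}.

\begin{cor}
Fix a bipartite graph $H$ and $\varepsilon>0$. For large $\Delta$, Conjecture~\ref{conj} holds for all graphs with no subgraph isomorphic to $H$. It also holds for all $\Delta$-regular $n$-vertex graphs with $\Delta\le n^{1-\varepsilon}$ whose nontrivial eigenvalues have absolute value at most $\Delta^{1-\varepsilon}$.
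\end{cor}

\begin{proof}
Fix a vertex $u$, and let $c_v$ count the common neighbours of $u$ and $v$. Then $\sum_vc_v\le\Delta^2$. If $G$ contains no $K_{s,s}$, where $s\ge3$, then also $\sum_v\binom{c_v}{s}\le s\binom{\Delta}{s}$. Splitting at $c_v=\Delta^{1-1/(s-1)}$ gives $\sum_vc_v^2=O_s(\Delta^{3-1/(s-1)})$. In the second case, at most $\Delta^4/n+\Delta^{3-2\varepsilon}$ closed walks of length four start at $u$.
\end{proof}

In Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main} from two propositions. The first, proved in Section~\ref{sec:forests}, removes linear forests whose paths are on average much longer than the degree. The second, proved in Section~\ref{sec:absorber}, absorbs the subgraph that remains. Section~\ref{sec:conclusion} contains some open problems.

Several of our tools are familiar. Orientations, cyclic labellings and independent transversals were used for this problem by Alon~\cite{Alon}, the R\"odl nibble in~\cite{FFJ,LP}, and rotations in~\cite{CDG}. Reserving a subgraph that can absorb any sparse remainder follows K\"uhn and Osthus~\cite{KO}. The main new steps are to rebalance the nibble by a flow after every round, and to lengthen the resulting cycles by switching along random walks.

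\medskip\noindent{\bf Notation.}
Graphs are finite and simple, and digraphs have no loops or parallel arcs. Throughout, $\Delta$ is large in terms of $\varepsilon$, and $\lambda=\log\Delta$. Constants in $O(\cdot)$ are absolute, and $\Ot(X)$ denotes a quantity of absolute value at most $\lambda^{O(1)}X$. We omit inessential rounding.

Each vertex of a digraph has an \emph{out-port} and an \emph{in-port}, and an arc $uv$ joins the out-port of $u$ to the in-port of $v$. A digraph is thus a bipartite graph on its ports, and degrees and neighbourhoods $N(u)$ refer to this bipartite graph. By the vertices in $N(u)$ we mean those owning its ports. A \emph{partial permutation} is a set of arcs covering each port at most once. It is a \emph{directed linear forest} if it has no cycle.

For edge weights $x$, we write $x(I)$ for the weight of an edge set $I$, $\deg_x(u)$ for the weight at $u$, $x(u,S)$ for the weight between $u$ and $S$, and $\partial_x(Z)$ for the weight of the edges with exactly one end in $Z$. Without a subscript, all weights are one.

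We use the theorems of Hall and K\"onig and standard facts on flows~\cite{Sch}. We also use the Mendelsohn--Dulmage theorem: if two sets on opposite sides of a bipartite graph can each be covered by a matching, then one matching covers both.

\section{Proving the theorem}\label{sec:proof}

It suffices to treat $\Delta=2k+1$. One of our $k+1$ forests starts out as an almost perfect matching, and so can take one more edge at almost every vertex. The other $k$ forests will be so close to $2$-factors that the edges they miss fit into this one.

\subsection{Probabilistic tools}

\begin{lemma}\label{lem:conc}
Let $W,\tau>0$ and $0<\eta\le1$.
\begin{itemize}
\item[(i)] Let $X_1,\dots,X_n\in[0,W]$ be adapted to a filtration $(\mathcal F_i)$, and let $\mu=\sum_i\mathbb E[X_i\mid\mathcal F_{i-1}]$. Then $\mathbb P(|\sum_iX_i-\mu|>\eta\mu+W\tau/\eta)\le2e^{-\tau}$.
\item[(ii)] Let $Q=\sum_{e<f}a_{ef}\xi_e\xi_f$, where the $\xi_e$ are independent indicators, $a_{ef}=a_{fe}\ge0$, $a_{ee}=0$, and $\sum_fa_{ef}\mathbb E\xi_f\le W$ for all $e$. The probability that $Q>4\mathbb EQ+3W\tau$ while $\sum_fa_{ef}\xi_f\le W$ for all $e$ is at most $4e^{-\tau}$.
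\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is the usual exponential moment bound, using $e^{\pm\eta z}\le1+(\pm\eta+\eta^2)z$ for $z\in[0,1]$. For (ii), put $c_f=\sum_{e<f}a_{ef}\xi_e$. Apply (i) with $\eta=1$ to $\sum_f\xi_f\min(c_f,W)$, and then to $\sum_fc_f\mathbb E\xi_f$, which is a linear form with mean $\mathbb EQ$ and coefficients at most $W$.
\end{proof}

\begin{lemma}\label{lem:lll}
Fix $C\ge1$. Consider finitely many bad events in a product space, each with a positive integer \emph{size}. Suppose an event of size $s$ has probability at most $Ce^{-s\lambda^2}$ and is determined by at most $s\Delta^C$ variables. Suppose also that each variable is used by at most $\Delta^{Cs}$ events of size $s$. Then with positive probability no bad event occurs.
\end{lemma}

\begin{proof}
Give an event of size $s$ the weight $\Delta^{-3Cs}$. The events sharing a variable with it have total weight at most $2s\Delta^{-C}$, and $\Delta^{-3Cs}2^{-s}\ge Ce^{-s\lambda^2}$. Hence the general Local Lemma~\cite{AS} applies.
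\end{proof}

Unless we say otherwise, we use these lemmas with $s=1$ and $\tau=\lambda^2$. The next one lets us make many local changes in disjoint places.

\begin{lemma}\label{lem:select}
In a digraph with degrees at most $\Delta$, consider a set of \emph{requests}. Each has between $1$ and $\Delta^2$ \emph{options}, and each option has a \emph{footprint} of at most eight vertices. Suppose that when every request takes a uniformly random option, each vertex lies in at most $\eta\le\lambda^{-4}$ footprints in expectation. Then the requests have options with pairwise disjoint footprints, whose union has $\Ot(\eta|N(u)|+1)$ vertices in each $N(u)$.
\end{lemma}

\begin{proof}
Sample $\lambda^4$ options independently for each request. By Lemmas~\ref{lem:conc} and~\ref{lem:lll}, we may assume that each vertex is in $O(\lambda^2)$ sampled footprints, and that together these footprints satisfy the required bound. Each sample then intersects $O(\lambda^2)$ others. Alon~\cite{Alon} proved that if the vertices of a graph of maximum degree $r\ge1$ are split into parts of size at least $25r$, then some independent set meets every part. This gives the required options.
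\end{proof}

\subsection{Decomposing the graph}

We begin with the forest that will collect the spare edges.

\begin{lemma}\label{lem:base}
Every $\Delta$-regular graph $G$ has a spanning subgraph $F_0$ whose components are paths on two or three vertices, such that each vertex of $G$ has at most $\lambda^3$ neighbours on the three-vertex paths.
\end{lemma}

\begin{proof}
By the Gallai--Edmonds theorem (see~\cite[Theorem 2.2.3]{Die}), some set $X$ can be matched into distinct components of $G-X$, and each component of $G-X$ has a perfect matching after any one vertex is deleted. By Hall's theorem, the components sending at least $\Delta$ edges to $X$ can be matched into $X$. Hence one matching between $X$ and the components does both. Extend it to cover all the matched components.

An unmatched component $Q$ sends out fewer than $\Delta$ edges. It therefore has more than $\Delta$ vertices, of which all but at most one have at least $\Delta/2$ neighbours in $Q$. Choose $u$ at random from $\Delta$ such vertices. Take a fixed perfect matching of $Q-u$, together with a random edge of $Q$ at $u$. Each vertex is on the resulting three-vertex path with probability at most $5/\Delta$, and only $O(\Delta^2)$ vertices of $Q$ can be on it. Now apply Lemmas~\ref{lem:conc} and~\ref{lem:lll}.
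\end{proof}

A \emph{pairing} of a digraph is an involution $\iota$ of its vertices such that no arc joins $v$ and $\iota v$. It will record the two-vertex paths of $F_0$. A vertex set is \emph{closed} if $\iota$ preserves it. A \emph{safe matching} is a set of vertex-disjoint arcs that avoids the fixed points of $\iota$ and, ignoring directions, forms no cycle with the pairs $\{v,\iota v\}$. Safe matchings lying in disjoint closed sets have a safe union.

For ports $u,v$ put $c(u,v)=|N(u)\cap N(v)|$. We may assume $\varepsilon\le1$, and we set $\gamma=\varepsilon/2$. A $d$-regular digraph is \emph{sparse} if $\sum_vc(u,v)^2\le d^{3-\gamma}$ for every port $u$. Our first proposition lowers the degree of such a digraph. The set $P$ consists of the vertices that cannot take a spare edge.

\begin{prop}\label{prop:forests}
Let $\Delta^{0.001}\le d\le\Delta$ and $b=\lfloor d^{0.9}\rfloor$. Let $G$ be a sparse $d$-regular digraph with a pairing. Let $P$ be a closed set that contains the fixed points and has at most $d/100$ vertices in each neighbourhood. For each port $u$, fix at most $\Delta^3$ functions $f\colon N(u)\to[0,1]$. Then we can remove from $G$ the arcs of $b$ directed linear forests and a safe matching $M$, all arc-disjoint, so that the following hold.
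\begin{itemize}
\item[(a)] The remaining digraph $G^*$ has all degrees in $\{d-b-1,d-b\}$.
\item[(b)] $M$ lies in a closed set that avoids $P$ and has at most $b\lambda^{-2}$ vertices in each neighbourhood.
\item[(c)] Each given function satisfies $\sum_{N_{G^*}(u)}f\le\rho\sum_{N_G(u)}f+d^{0.1}$, where $\rho=1-(1-\lambda^{-2})b/d$.
\end{itemize}
\end{prop}

The second proposition deals with whatever is left once the degree is small.

\begin{prop}\label{prop:absorber}
Let $\Delta=2k+1$, $K=\lfloor\Delta^{0.1}\rfloor$ and $1\le t\le\Delta^{0.001}$. Let $G$ be a digraph with a pairing and with degrees in $\{k-1,k\}$. Suppose the set $P_0$ of fixed points has at most $\lambda^3$ vertices in each neighbourhood, and contains every vertex with a port of degree $k-1$. Then there are a subgraph $H^+$ and a closed set $P\supseteq P_0$, with at most $k/1000$ vertices in each neighbourhood, such that the following hold.
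\begin{itemize}
\item[(a)] $G-H^+$ has all degrees in $\{k-K-1,k-K\}$.
\item[(b)] For every $J\subseteq G-H^+$ with degrees at most $t$, the digraph $H^+\cup J$ decomposes into $K+t$ directed linear forests and a safe matching inside $P$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Delta$ is even, increase it by one, which does not change the required bound. Write $\Delta=2k+1$. To make $G$ $\Delta$-regular, repeatedly take two copies and join the twins of each vertex of degree below $\Delta$. There are at most $\Delta$ steps, each adding at most $\Delta$ four-cycles at a vertex.

Take $F_0$ from Lemma~\ref{lem:base}. Let $\iota$ swap the ends of each two-vertex path and fix all other vertices. Orient $G-F_0$ so that the in-degree and out-degree of each vertex differ by at most one. It suffices to decompose this digraph into $k$ directed linear forests and a safe matching, since the matching can be added to $F_0$.

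Starting from $d=k-K$, repeatedly replace $d$ by $d-\lfloor d^{0.9}\rfloor$, and let $t$ be the first value that is at most $\Delta^{0.001}$. Apply Proposition~\ref{prop:absorber} and set $H^+$ aside.

A digraph with degrees in $\{d-1,d\}$ can be made $d$-regular by \emph{doubling}: take a second copy with all arcs reversed, and join each port of degree $d-1$ to the opposite port of the twin vertex. We copy $\iota$ and $P$ as well. This adds at most one port to each neighbourhood, and $O(d)$ to each sum $\sum_vc(u,v)^2$. Initially these sums are $O(\Delta^{3-\varepsilon})$, so doubling gives a sparse $(k-K)$-regular digraph.

We now apply Proposition~\ref{prop:forests}, add the closed set from (b) to $P$, double, and repeat until the degree is $t$. We must check that the hypotheses persist. Apply (c) to the indicator function of $P$. Together with (b), this shows that the largest proportion of a neighbourhood lying in $P$ grows by at most $3\lambda^{-2}b/(d-b)$ in one step. The total growth is $O(1/\lambda)$, so the proportion stays below $1/100$.

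For sparsity, fix a port $u$, and let stars refer to $G^*$. Apply (c) to the indicator functions of the sets $N(v)$, then to $v\mapsto c(u,v)/d$ at each port $w\in N(u)$, and finally to $w\mapsto\sum_{v\in N(w)}c(u,v)/d^2$ at $u$. This gives
\[
\sum_vc^*(u,v)^2\le\rho\sum_{w\in N^*(u)}\ \sum_{v\in N^*(w)}c(u,v)+d^{2.1}\le\rho^3\sum_vc(u,v)^2+3d^{2.1}.
\]
Since $(d-b)^{3-\gamma}-\rho^3d^{3-\gamma}\ge\frac\gamma2bd^{2-\gamma}\ge d^{2.3}$, the next digraph is sparse.

Finally, discard all arcs created by doubling. We have found $k-K-t$ directed linear forests and a safe matching outside the original set $P$. The remaining arcs outside $H^+$ form a digraph $J$ with degrees at most $t$, and Proposition~\ref{prop:absorber}(b) completes the decomposition.
\end{proof}

\section{Constructing the forests}\label{sec:forests}

We prove Proposition~\ref{prop:forests} in four stages. We grow $b$ linear forests at random, join up almost all of their paths, lengthen the cycles this creates, and move the few remaining ends to distinct vertices outside $P$. Put
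\[
a=\gamma/300,\qquad\theta=\lambda^{-4},\qquad\ell=d^{1-7a}.
\]
Call a pair of ports $u,v$ \emph{heavy} if $c(u,v)>d^{1-\gamma/2}$. This includes $v=u$. By sparsity, for every $u$,
\begin{equation}\label{eq:heavy}
\sum_{v:\ u,v\text{ heavy}}c(u,v)\le d^{2-\gamma/2}.
\end{equation}

\subsection{A rebalanced random colouring}

We grow arc-disjoint spanning directed linear forests $F_1,\dots,F_b$, initially without arcs, and call their indices \emph{colours}. A \emph{slot} is a pair consisting of a port and a colour $i$. It is \emph{free} if $F_i$ does not cover the port. Each path, even a single vertex, has two free slots; if one is $v$, we call the other $\bar v$.

Let $U$ be the set of free slots. Define a bipartite graph $B$ on $U$ by joining slots $u,v$ of the same colour when $v\ne\bar u$ and an unused arc joins their ports. Edges of $B$ arising from the same arc are \emph{copies}. The edges carry weights $x_e$, initially $1/d$.

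The process runs in rounds. After $j$ rounds, put
\[
p=(1-\theta)^j,\qquad D=pd,\qquad m=Dd^{a/2}.
\]
We stop as soon as $D\le d^a$. There are at most $\lambda^5$ rounds, so a factor $1+O(\theta^2)$ in each round accumulates to $1+O(\lambda^{-3})$. We maintain three properties.
\begin{itemize}
\item[(I1)] $x_e\le2/D$ for every edge, and $1-\delta\le\deg_x(u)\le1$ for every $u\in U$, where $\delta=\Ot(1/m)$.
\item[(I2)] $x(u,S)\le2|S|/d+\Ot(1/D)$ for every $u\in U$ and each of $\Delta^{O(1)}$ sets $S\subseteq N_G(u)$ fixed in advance. These are the ports of $P$ in $N_G(u)$ and the sets used in the next paragraph.
\item[(I3)] $|T\cap U|\le2p|T|+\Ot(1)$ whenever $T$ consists of all slots of one port, or of all slots of one colour at the vertices of one neighbourhood.
\end{itemize}

\paragraph{Containers.}
Let $\Lambda(u,v)=\sum_wx_{uw}x_{wv}$, except that $\Lambda(u,v)=0$ if the ports of $u,v$ form a heavy pair. By (I2) for common neighbourhoods, $\Lambda(u,v)\le1/m$. By \eqref{eq:heavy}, all but $d^{1-\gamma/4}$ ports $w\in N_G(u)$ have at most $d^{1-\gamma/4}$ neighbours that form a heavy pair with $u$. Apply (I2) to the exceptional ports and to these sets of neighbours. It shows that the two-step walks from $u$ omitted from $\Lambda$ have total weight $o(1)$.

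Put $r=\lambda^2/m$, and for $Y\subseteq U$ define
\[
C(Y)=\Big\{v\in U:\sum_{z\in Y}\Lambda(v,z)\ge r/2\Big\}.
\]
Then $|C(Y)|\le2|Y|/r$. As in the container method of Kleitman and Winston~\cite{KW}, these few sets approximate all sets of interest, here those with small boundary.

\begin{lemma}\label{lem:container}
Let $y$ be the restriction of $x$ to a subgraph of $B$ with vertex set $U'$, and suppose $\deg_y\ge0.9$ on $U'$. For every $Z\subseteq U'$ there is $Y\subseteq Z$ with $|Y|\le3r|Z|$ and
\[
|(C(Y)\cap U')\triangle Z|\le40\,\partial_y(Z)+|Z|/d^2.
\]
\end{lemma}

\begin{proof}
For $v\in U'$, consider the $y$-weight of the two-step walks from $v$ that end on the other side of the partition $(Z,U'\setminus Z)$. These weights sum to at most $4\partial_y(Z)$, so at most $40\partial_y(Z)$ of them exceed $0.1$. For every other $v\in U'$, the walks ending on its own side have weight at least $0.71$. Thus $\sum_{z\in Z}\Lambda(v,z)$ is at least $0.7$ if $v\in Z$, and at most $0.3$ otherwise.

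Include each member of $Z$ in $Y$ independently with probability $r$. By Lemma~\ref{lem:conc}, each such $v$ lies in $C(Y)\triangle Z$ with probability at most $2e^{-\lambda^2/100}$. This can happen only for the at most $2d^2|Z|$ slots in $Z$ or two steps from it. Markov's inequality now gives both bounds simultaneously.
\end{proof}

Call $Y$ \emph{linked} if it is connected when slots at distance at most five in $B$ are joined. At most $\Delta^{O(s)}$ linked sets of size $s$ contain a given slot. We may therefore include in Lemma~\ref{lem:lll} a bounded number of events of size $|Y|$ for each linked $Y$; compare~\cite{BL}. For any $Y$, the containers of its maximal linked subsets partition $C(Y)$, and no edges of $B$ run between them.

\paragraph{One round.}
For an edge $e=uv$ of $B$, let $\Gamma(e)$ consist of its copies and all edges at $u,\bar u,v,\bar v$. By (I1) and (I3), the copies have total weight at most $4b/d+\Ot(1/D)\le\theta$. Hence $x(\Gamma(e))\le5$.

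\emph{Activate} each edge independently with probability $\theta x_e$, and \emph{select} $e$ if it is the only activated edge of $\Gamma(e)$. Add the selected edges to their forests. They join the paths in disjoint pairs and use distinct arcs. The round is \emph{calm} if each $\Gamma(e)$ has at most $2\lambda^2$ activated edges.

\begin{lemma}\label{lem:round}
Take a family of edge sets $I$, each contained in the union of two sets $\Gamma(e)$, with weights $w_I\ge0$. Suppose the sets containing any one edge have total weight at most $W$, and let $\mu=\theta\sum_Iw_Ix(I)$. Outside an event of probability $O(e^{-s\lambda^2})$, in a calm round the sets containing a selected edge have total weight $(1+O(\theta))\mu+\Ot(sW)$. The event is determined by the edges in the sets $\Gamma(e)$ with $e\in\bigcup I$.
\end{lemma}

\begin{proof}
Let $X_I$ count the activated edges of $I$. Let $Q_I$ count the ordered pairs of distinct activated edges $e\in I$ and $f\in I\cup\Gamma(e)$. The indicator that $I$ contains a selected edge lies between $X_I-Q_I$ and $X_I$. Apply Lemma~\ref{lem:conc}(i) to $\sum_Iw_IX_I$ with $\eta=\theta$. The quadratic form $\sum_Iw_IQ_I$ has mean $O(\theta\mu)$, and in a calm round the sums in Lemma~\ref{lem:conc}(ii) are $O(\lambda^2W)$. That lemma completes the proof.
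\end{proof}

An edge $uv$ leaves $B$ precisely when we select an edge at $u$, an edge at $v$, a copy of $uv$, or $\bar u\bar v$. These edges have total weight $2+O(\theta)$, or $1+O(\theta)$ without those at $u$. For a function $f$ with values in $[0,1]$, Lemma~\ref{lem:round} therefore gives the following estimates.
\begin{itemize}
\item[(E1)] The slots that stay free retain a proportion $1-\theta+O(\theta^2)$ of $\sum_{v\in U}f(v)$, up to $\Ot(s)$.
\item[(E2)] The edges that stay in $B$ retain a proportion $1-2\theta+O(\theta^2)$ of $\sum_ex_ef(e)$, up to $\Ot(s)$.
\item[(E3)] If $u$ stays free, its remaining edges retain a proportion $1-\theta+O(\theta^2)$ of $\sum_vx_{uv}f(v)$, up to $\Ot(1/D)$.
\item[(E4)] The sum of $f$ over the selected edges is $(\theta+O(\theta^2))\sum_ex_ef(e)+\Ot(s\max f)$.
\end{itemize}
In each round we apply Lemma~\ref{lem:lll} once, to obtain a calm outcome satisfying all the estimates used in the next two proofs. Those concerning a linked set $Y$ have size $s=|Y|$. Each of the others involves $\Delta^{O(1)}$ edges, and each edge is involved in $\Delta^{O(1)}$ of them.

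The degrees now have errors $O(\theta^2)$, far more than (I1) allows. The next lemma repairs them.

\begin{lemma}\label{lem:rebalance}
After the round, each remaining edge can be given a weight $(1+O(\theta^2))x_e/(1-\theta)$ so that all weighted degrees lie in $[1-\delta',1]$, where $\delta'=(1+O(\theta^2))\delta/(1-\theta)+\Ot(1/m)$.
\end{lemma}

\begin{proof}
Let $U'$ be the new set of free slots. Let $y$ be the restriction of $x$ to the remaining edges, and put $x'=y/(1-\theta)$. Define
\[
\df(v)=1-\deg_x(v),\qquad\err(v)=\deg_{x'}(v)-1+\frac{\df(v)}{1-\theta}.
\]
By (E3), $\err(v)=O(\theta^2)$ on $U'$. Let $\chi$ be $1$ on out-slots and $-1$ on in-slots.

Take a linked set $Y$, and put $C=C(Y)$ and $\Phi=\sum_C\chi\deg_x$. Edges inside $C$ cancel in this sum, so $\Phi$ is the difference between the weights of the two kinds of edge leaving $C$. Similarly, selecting an edge inside $C$ does not change the sum of $\chi$ over the free slots of $C$. Apply (E2), (E4) and (E1) separately to each sign. Up to errors $O(\theta^2(\partial_x(C)+\delta|C|))+\Ot(|Y|)$, we obtain
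\[
\sum_{C\cap U'}\chi\deg_{x'}=(1-\theta)\Phi,\qquad
\sum_{C\cap U'}\chi=\sum_C\chi-\theta\Phi,\qquad
\sum_{C\cap U'}\frac{\chi\df}{1-\theta}=\sum_C\chi\df.
\]
Also $\partial_x(C)\le2\partial_y(C\cap U')+\Ot(|Y|)$ by (E2). Since $\Phi=\sum_C\chi(1-\df)$, the main terms cancel, and
\[
\Big|\sum_{C\cap U'}\chi\err\Big|\le O(\theta^2)\big(\partial_y(C\cap U')+\delta|C|\big)+\Ot(|Y|).
\]
Summing over maximal linked subsets extends this to every $Y$.

Now let $Z\subseteq U'$, and take $Y$ from Lemma~\ref{lem:container}. Then $|C|\le6|Z|$. Adding or removing a slot changes the sum by $O(\theta^2)$ and the boundary by at most one. Hence
\[
\Big|\sum_Z\chi\err\Big|\le\eta\,\partial_{x'}(Z)+\beta|Z|,\qquad\text{where }\eta=O(\theta^2),\quad\beta=O(\theta^2\delta)+\Ot(1/m).
\]

Give each remaining edge capacity $\eta x'_e$ in both directions, and join each slot of $U'$ to one new node with capacity $\beta$ in both directions. The last inequality is the cut condition for a flow with net outflow $-\chi(v)\err(v)$ at each slot $v$. Add to $x'_e$ the net flow along $e$ from its out-slot to its in-slot. The degree of $v$ is now within $\beta$ of $1-\df(v)/(1-\theta)$. Dividing all weights by $1+\beta$ finishes the proof.
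\end{proof}

Since $m$ shrinks by the factor $1-\theta$ in each round, iterating Lemma~\ref{lem:rebalance} gives (I1). Iterating (E3) and (E1) gives (I2) and (I3). The process therefore runs to completion.

\paragraph{The outcome.}
Consider the first time that $p\le1/100$. A vertex $y$ is \emph{removable in colour $i$} if at this time $F_i$ contains a path $y^-yy^+$ with all three vertices outside $P$. For a vertex $z$, define the \emph{test set} $T_z$ as follows. It contains a slot of colour $i$ if the vertex of that slot is adjacent in $G$, in either direction, to $z$ or to a vertex $y$ that is removable in colour $i$ and has $z\in\{y^-,y^+\}$. Each test set has $O(d)$ slots of each colour, and each slot is in $O(d)$ test sets. A free slot is \emph{shared} if its port has another free slot.

\begin{lemma}\label{lem:outcome}
We can ensure that the following hold at the end of the process.
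\begin{itemize}
\item[(a)] For each given function $f$ at a port $u$, the used arcs at $u$ have total $f$-value at least $(1-\rho)\sum_{N_G(u)}f-\Ot(1)$.
\item[(b)] Each free slot has $\Ot(1)$ shared neighbours in $B$.
\item[(c)] In each colour, each neighbourhood contains at least $0.8d$ removable vertices.
\item[(d)] Each test set has $O(bd^a)$ free slots. Only $O(bd^{-a})$ of them belong to paths with fewer than $2\ell$ vertices.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), consider $\sum_ex_ef(e)$ over all copies of arcs at $u$. It starts at $X=(b/d)\sum f$. By (E2) and Lemma~\ref{lem:rebalance}, it stays above $(1-O(\lambda^{-3}))pX-\Ot(1)$. Now sum (E4) over the rounds.

For (b), fix a port $u$ and a colour $i$. Count the pairs of free slots that have the same port, lying in $N_G(u)$, and of which one has colour $i$. There are at most $bd$ pairs initially, and by (I3) each slot is in $\Ot(bp+1)$ of them. By Lemma~\ref{lem:round}, a round multiplies their number by $1-2\theta+O(\theta^2)$, up to $\Ot(bp+1)$. The final number is $O(p^2bd)+\Ot(bp+1)=\Ot(1)$.

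For (c), let $T$ consist of the $2d$ slots of the given colour at the vertices of the neighbourhood. By (I2) and (I3), the edges from $T$ to slots of $P$ have weight at most $(0.08+o(1))pd$. By (E4), at most $0.09d$ of them are selected in total. At most $0.05d$ slots of $T$ are free once $p\le1/100$, and at most $0.01d$ of the vertices lie in $P$.

The first part of (d) follows by applying (E1) from the time the test sets are defined. For the second, let $\omega(v)=\min(1,n_v/(4\ell))$, where $n_v$ is the number of vertices on the path of the free slot $v$. If $\bar vz$ is selected, then $v$ stays free and $\omega(v)$ increases by at least $(1-\omega(v))\omega(z)$. We claim that, for a large absolute constant $C_1$, after $j$ rounds every free slot $u$ satisfies
\begin{equation}\label{eq:growth}
\sum_vx_{uv}\omega(v)\ge\phi:=\frac{(1-C_1\theta^2)^j}{1+4p\ell}.
\end{equation}

This holds initially. Suppose it holds before a round, and write $S$ for the left side. If $u$ stays free, its remaining edges retain $(1-\theta+O(\theta^2))S$ by (E3), up to $\Ot(1/D)$. Assign the gain $x_{uv}(1-\omega(v))\omega(z)$ to each edge $\bar vz$. The expected activated gain is some $\mu\ge\theta\phi(\deg_x(u)-S)$, and by (E4) the selected gain is $(1+O(\theta))\mu+\Ot(1/D)$.

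A selected gain is lost only if $z=\bar u$, which costs at most $2/D$, or if another copy of $uv$ is activated. The latter loss is bounded by a quadratic form of mean at most $\theta^2\mu$, to which Lemma~\ref{lem:conc}(ii) applies with $W=O(\lambda^2/D)$. The resulting lower bound increases with $S$, and $\Ot(1/D)\le\theta^2\phi$. After reweighting, the sum is thus at least $\phi(1+\theta(1-\phi)-O(\theta^2))$. Meanwhile $1/(1+4p\ell)$ grows by a factor at most $1+\theta(1-\phi)+2\theta^2$. This proves \eqref{eq:growth}.

Once $4p\ell\le1$, we have $\phi\ge0.4$. Let $\Psi$ be the sum of $1-\omega$ over the free slots of a test set. At that time $\Psi=O(bd/\ell)$. Each later round reduces $\Psi$ both by covering slots and by extending paths. By (E1) and (E4), its new value is at most $(1-\theta)^{4/3}\Psi+\Ot(1)$. At the end, $\Psi=O((bd/\ell)(p\ell)^{4/3})=O(bd^{-a})$. Each slot of a path with fewer than $2\ell$ vertices contributes at least $1/2$.
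\end{proof}

\subsection{Joining the paths}

The weights are now so close to a fractional perfect matching that almost all free slots can be matched.

\begin{lemma}\label{lem:join}
The forests extend to arc-disjoint partial permutations in $G$ that have no cycle shorter than $2\ell$ and leave $O(bd^{-0.4a})$ free slots in each test set.
\end{lemma}

\begin{proof}
Delete from $B$ all edges with two shared ends, so that no two copies remain, and let $y$ be the restriction of $x$. By Lemma~\ref{lem:outcome}(b), a shared slot loses weight $\Ot(1/D)$, and the other slots lose nothing.

Put each free slot into a set $A$ independently with probability $\alpha=d^{-1.4a}$. By Lemmas~\ref{lem:conc} and~\ref{lem:lll}, we may assume that $A$ has $O(bd^{-0.4a})$ slots in each test set, and that
\begin{equation}\label{eq:A}
|A\cap C'|\ge\alpha|C'|/2-2\lambda^2|Y|
\end{equation}
whenever $C'$ is the set of out-slots, or of in-slots, of $C(Y)$. As before, we impose this for linked $Y$ and deduce it for all $Y$.

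Suppose Hall's condition fails for a set $S$ on one side that avoids $A$. Let $S'$ be its neighbourhood, so $|S'|<|S|$, and put $Z=S\cup S'$. Each slot of $S'$ receives weight $\Ot(1/D)$ from shared slots, so $S$ has $\Ot(|S|/D)$ shared slots. As $m$ has order $d^{1.5a}$ and $D^2$ has order $d^{2a}$,
\[
\partial_y(Z)\le|S'|-\sum_S\deg_y\le\Ot(|S|/m).
\]
By Lemma~\ref{lem:container}, some $Y$ of size $\Ot(|S|/m)$ has $|C'\triangle S|=\Ot(|S|/m)$. Since $S$ avoids $A$, \eqref{eq:A} gives $\alpha=\Ot(1/m)$, a contradiction.

Hence one matching covers all free slots outside $A$. Add it to the forests, and delete one of its arcs from each cycle shorter than $2\ell$. Lemma~\ref{lem:outcome}(d) bounds the number of slots freed by these deletions.
\end{proof}

\subsection{Lengthening the cycles}

Cutting every cycle now would create too many ends, because $\ell<d$. We first make most cycles much longer than $d$. To do so we switch along random alternating walks, of the kind used to find matchings in~\cite{GKK}.

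\begin{lemma}\label{lem:lengthen}
There are $b$ arc-disjoint directed linear forests in $G$ that leave at most $bd^{-a/3}$ free slots in each test set. Compared with the forests of Lemma~\ref{lem:outcome}, at most $d^{0.09}$ arcs are lost at each port. In each colour, at most $d/20$ vertices of any neighbourhood lose an arc.
\end{lemma}

\begin{proof}
Start from Lemma~\ref{lem:join}, and let $G'$ consist of the unused arcs. Its degrees lie between $d-b$ and $d$. In each colour, join all the paths into one cycle by \emph{virtual} arcs. We work with $2\ell$ disjoint copies of the whole configuration, and keep just one at the end. Each colour is then a permutation $\sigma$ whose cycles have length at least $2\ell$. Distances below are measured along these cycles. Put
\[
\ell^-=d^{1-17a},\qquad\ell^+=d^{1+a},\qquad R=\ell^+/\ell^-=d^{18a},\qquad L=d^{8a},\qquad q=\frac{\lambda^3}{\ell L}.
\]

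Fix a colour. A \emph{walk} is a sequence $v_0,\dots,v_L$ such that $v_j\sigma(v_{j+1})$ is an arc of $G'$ for each $j<L$. Give each walk weight $d^{-L}$. The walks with a prescribed value of $v_j$ have total weight between $1-o(1)$ and $1$. We may view them as generated outwards from $v_j$, with each available step having probability $1/d$ and the process dying otherwise.

If a vertex has a distribution $\nu$ with all atoms at most $1/\ell$, then by \eqref{eq:heavy} the squared probabilities after one step, in either direction, sum to at most
\[
d^{-2}\sum_{u,v}\nu(u)\nu(v)c(u,v)\le d^{-1-\gamma/2}+d^{-\gamma/2}/\ell\le2d^{-1-143a}.
\]
After any step, all atoms are at most $1/d$. By Cauchy--Schwarz,
\begin{equation}\label{eq:spread}
\mathbb P(v_{j'}\in S)\le d^{-60a}\qquad\text{whenever }|S|\le d^{1+20a},
\end{equation}
provided that either $v_j$ is uniform on $\ell$ vertices and $j'\ne j$, or $v_j$ is fixed and $|j'-j|\ge2$.

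In every colour, choose each walk independently with probability $qd^{-L}$. A chosen walk makes $L+1$ \emph{visits} and \emph{proposes} the arcs $v_j\sigma(v_{j+1})$. The expected number of visits to a vertex in one colour is at most $\pi=2\lambda^3/\ell$. A visit is \emph{crowded} if another visit of that colour is within distance $\ell^-$, possibly at the same vertex. We change $\sigma$ into a partial permutation $\sigma'$ by three rules.
\begin{enumerate}
\item Delete the arc of $\sigma$ leaving each visited vertex.
\item Add each proposed arc $v_j\sigma(v_{j+1})$, unless the visit $v_j$ or $v_{j+1}$ is crowded, or an earlier colour proposed the same arc.
\item If a chosen walk has $v_j$ and $v_{j'}$ within distance $\ell$, where $|j-j'|\ge2$, delete the arc of $\sigma$ entering $v_j$ if it is still present.
\end{enumerate}
Every new arc is followed by at least $\ell^-$ unvisited vertices. So all cycles of $\sigma'$ have length at least $\ell^-$, and a cycle shorter than $\ell^+$ has at most $R$ new arcs.

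Suppose the earlier colours proposed at most $\sqrt d$ arcs at a given port. The port can be uncovered in $\sigma'$ because a walk starts or ends, because Rule 2 rejects an arc, or because of Rule 3. The probability of this is at most
\begin{equation}\label{eq:free}
q+\pi\cdot O\big(\ell^-\pi+\ell^-L/d+d^{-1/2}\big)+\pi Ld^{-60a}=\Ot(d^{-1-a}).
\end{equation}

\begin{claim}\label{claim}
Whatever happens in the earlier colours, a given vertex $z$ lies on a cycle of $\sigma'$ shorter than $\ell^+$ with probability at most $d^{-19a}$.
\end{claim}

\begin{proof}
We explore from $z$ for at most $R+1$ steps. A step starts at a vertex $y$, initially $z$. It examines the vertices of $I=\{y,\sigma(y),\dots,\sigma^{\ell-1}(y)\}$ in order, revealing all chosen walks through each, until it finds a visited vertex. If that vertex is visited exactly once and an arc is proposed from it, the next step starts at the head of this arc. Otherwise we stop.

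Let $S$ consist of $z$ and the vertices of all walks found before the step. At most $O(RL\ell)\le d^{1+20a}$ vertices are within distance $2\ell$ of $S$. The step \emph{fails} if
\begin{itemize}
\item[(i)] $I$ contains no previously examined vertex and no visited vertex, or
\item[(ii)] a chosen walk not found earlier has one visit in $I$ and another within distance $2\ell$ of $S$.
\end{itemize}
Given the past, the walks avoiding all examined vertices are still chosen independently. If $I$ has no examined vertex, \eqref{eq:spread} shows that the expected number of such chosen walks visiting $I$ exactly once is at least $\lambda^3/2$. So (i) has probability at most $e^{-\lambda^3/2}$. By \eqref{eq:spread} again, (ii) has probability at most $\pi\ell Ld^{-60a}$. Hence the probability that any step fails is at most $d^{-19a}$.

Suppose that no step fails and $z$ lies on a cycle of $\sigma'$, which the exploration then follows. We show that each step after the first starts at $\sigma(v_j)$, where $v_0,\dots,v_L$ is the most recently found walk and $j$ exceeds the index at which it was found. This holds for the second step, since the first finds a walk.

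Consider a step of this form. As (ii) did not occur when the walk was found, $I$ contains neither $z$ nor a vertex of an earlier walk. The cycle repeats no vertex before returning to $z$, so if $I$ were unvisited then (i) would occur. The step therefore finds a visited vertex. If this belongs to a new walk, the next step has the required form. Otherwise it is some $v_{j'}$, and $j'\ne j$ because cycles of $\sigma$ have length at least $2\ell$. Rule 3 excludes $|j'-j|\ge2$, and the cycle has already passed through $v_{j-1}$. Thus $j'=j+1$, and the next step starts at $\sigma(v_{j+2})$.

It follows that the cycle uses at least $R+1$ new arcs before returning to $z$, so its length is at least $\ell^+$.
\end{proof}

Give a slot \emph{cost} $1$ if it is uncovered in $\sigma'$, cost $1/\min(n,\ell^+)$ if it lies on a cycle of length $n$, and cost $0$ otherwise. By \eqref{eq:free} and Claim~\ref{claim}, its conditional expected cost is $\Ot(d^{-1-a})$, under the same assumption on earlier colours. We require the following.
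\begin{itemize}
\item For each test set and colour, at most $d^{30a}$ visits are within distance one of the vertices having a slot of that colour in the test set.
\item For each vertex, at most $d^{30a}$ visits over all colours are within distance one of it.
\item Each test set has total cost at most $bd^{-a/2}$.
\end{itemize}
By Lemma~\ref{lem:conc}(i), each condition of the first two kinds fails with probability at most $2\exp(-d^{20a})$. When they hold, each colour costs at most $d^{31a}$ in a test set. For the third kind we may therefore truncate the cost of a colour at $d^{31a}$, and replace it by zero if earlier colours proposed more than $\sqrt d$ arcs at a relevant port. Exposing the colours in order, Lemma~\ref{lem:conc}(i) gives the same failure probability for the truncated sum.

Following $\sigma'$ for $\ell^+$ steps uses at most $R+1$ new arcs. Hence each of these events is determined by the walks meeting a fixed set of $\Delta^{O(R)}$ vertices, and each vertex is in $\Delta^{O(R)}$ such sets. A vertex shares a walk with at most $\Delta^{O(L)}$ others. Each event is thus mutually independent of all but $\exp(O(\lambda d^{18a}))$ others, and the symmetric Local Lemma gives an outcome meeting all the requirements.

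Split each cycle, of length $n$ say, into intervals with between $\min(n,\ell^+)$ and $2\ell^+$ arcs. Delete an independent random arc from each interval. A slot is freed with probability at most its cost. By Lemmas~\ref{lem:conc} and~\ref{lem:lll}, we may assume that this frees $O(bd^{-a/2})$ slots in each test set and, as $b\le\ell^-$, only $\Ot(1)$ slots of each port. Finally, delete the remaining virtual arcs, whose slots were free in Lemma~\ref{lem:join}. The bound on free slots follows. Every other lost arc was next to a visit or was cut from a cycle, which gives the last two assertions.
\end{proof}

\subsection{Correcting the ends}

It remains to move the free slots to distinct vertices outside $P$.

\begin{proof}[Proof of Proposition~\ref{prop:forests}]
Take the forests from Lemma~\ref{lem:lengthen}, and make each free slot a request. For an out-slot of colour $i$ at a vertex $u$, an option is a pair $(y,w)$ such that
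\begin{itemize}
\item $y$ is removable in colour $i$, still has its arcs $y^-y$ and $yy^+$ in that colour, and has no free slot in any colour;
\item $uy$ and $y^-w$ are unused arcs of $G$, and $w\notin P\cup\{y,y^+,\iota y,\iota y^+\}$.
\end{itemize}
Its footprint consists of $y^-,y,y^+,w$ and their images under $\iota$. To carry it out, delete $y^-y$ and $yy^+$ from the forest, add $uy$ to the forest, and put $yy^+$ and $y^-w$ into $M$. For in-slots, reverse all directions.

By Lemmas~\ref{lem:outcome}(c) and~\ref{lem:lengthen}, there are at least $d/2$ choices of $y$, each with at least $d/2$ choices of $w$. A vertex $z$ can serve as $y^-$, $y$ or $y^+$ only for requests in $T_z$, and then does so with probability $O(1/d)$. Its expected number of such uses is $O(bd^{-1-a/3})$. Averaging over the neighbours of $z$ gives the same bound for its uses as $w$. Lemma~\ref{lem:select} now provides options with disjoint footprints, whose union is the closed set required in (b).

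The chosen options use distinct arcs, because the footprints are disjoint and no vertex $y$ had a free slot. Each vertex $y$ becomes the end of a path, so no cycle is created. The matching $M$ is safe: in each footprint $\iota w$ is uncovered, and the other arc of $M$ cannot form a cycle by itself.

Every free slot is now at a different vertex, and its port is covered by $M$. Thus each port loses exactly $b$ arcs, except for one port of each vertex $w$, which loses $b+1$. This is (a). Finally, (c) follows from Lemma~\ref{lem:outcome}(a), since at most $d^{0.09}+1$ of the arcs counted there have been released.
\end{proof}

\section{Constructing the absorber}\label{sec:absorber}

We label the vertices cyclically and reserve arcs that raise the label by one or two; we call this difference the \emph{step} of the arc. Cycles of such arcs are long, and must pass through certain protected labels, where we will cut them. Having two steps allows imbalances to be moved away from these labels, as the following lemma shows.

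\begin{lemma}\label{lem:expand}
Let $B$ be a bipartite graph on a set of ports, labelled modulo five, with degrees at most $2D$. Suppose each port has at least $D/10$ edges of step one and at least $D/10$ of step two. Let $A$ be a set of ports in which every in-port of label $1$ and every out-port of label $4$ has at least $\alpha D/10$ neighbours, where $\alpha\le1$. If $A'$ is either side of $A$, then every set $Z$ of ports satisfies
\[
\alpha|Z|=O\big(\partial(Z)/D+|Z\cap A'|\big).
\]
\end{lemma}

\begin{proof}
If each port of a set $X$ has at least $\beta D$ neighbours in $X'$, then $\beta|Z\cap X|\le\partial(Z)/D+2|Z\cap X'|$. Classify the ports by side and label. The two steps join these ten classes in a single cycle. Hence $|Z|=O(\partial(Z)/D+|Z\cap X|)$ for every class $X$. Apply the first inequality once more with $X'=A'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:absorber}]
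Put $w=10^5$, $b=2wt$, $\alpha_0=\Delta^{-0.001}$ and $\alpha_i=\Delta^{-0.003}$ for $1\le i\le b$. Choose multiples $g\sim\Delta^{0.2}$ and $q\sim\Delta^{0.002}$ of $2w$.

\medskip\noindent\emph{Labels and spare arcs.}
Give the vertices of $P_0$ label $0$, and all other vertices independent uniform labels in $\mathbb Z_g$. A vertex is \emph{protected} if its label is $1$, $2$, $3$ or $4$ modulo $w$. Each vertex outside $P_0$ whose label is divisible by five independently marks at most one of its ports. Each of its ports receives the mark $i\in\{0,\dots,b\}$ with probability $\alpha_i$. Let $A_i$ be the set of ports marked $i$, and put $A_*=A_1\cup\dots\cup A_b$. Let $P_1$ be the smallest closed set containing $P_0$ and all protected or marked vertices.

Let $B$ consist of the arcs of step one or two, and put $D=2k/g$. By Lemmas~\ref{lem:conc} and~\ref{lem:lll}, we may assume the following, even after a matching is deleted.
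\begin{itemize}
\item Each port has $(1\pm\Delta^{-0.3})D/2$ edges of each step, and $O(b\alpha_1D)$ neighbours in $A_*$ in $B$.
\item Lemma~\ref{lem:expand} applies to $B$ with $A=A_i$ and $\alpha=4\alpha_i$, for every $i$.
\item Each neighbourhood in $G$ has $O(\alpha_0k)$ marked vertices and at most $k/2000$ vertices of $P_1$.
\end{itemize}
Using Lemma~\ref{lem:select}, choose an arc of $G$ at each marked port so that the other ends $v$ lie outside $P_1$ and the pairs $\{v,\iota v\}$ are disjoint. Call this matching $M_0$ and delete it from $B$. Let $P$ be the union of $P_1$ and these pairs. It has at most $k/1000$ vertices in each neighbourhood.

\medskip\noindent\emph{The reserved subgraph.}
We seek weights in $[K/(2D),2K/D]$ on $B$ with degree $K-1$ on $A_*$, between $K-1$ and $K$ on $A_0$, and $K$ elsewhere. By Hoffman's circulation theorem, it suffices that for all sets $S,T$ on opposite sides,
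\[
K(|S|-|T|)-|S\cap A_0|+|T\cap A_*|\le\frac{2K}De(S,T^c)-\frac K{2D}e(S^c,T).
\]
Here $e$ counts edges of $B$, and complements are taken within a side. With $Z=S\cup T$, counting degrees gives $D(|S|-|T|)\le e(S,T^c)-e(S^c,T)+\Delta^{-0.3}D|Z|$. So it suffices that
\[
K\Delta^{-0.3}|Z|+|Z\cap A_*|\le|S\cap A_0|+\frac K{2D}\partial(Z).
\]
Counting the edges at $Z\cap A_*$ gives $|Z\cap A_*|\le2\partial(Z)/D+O(b\alpha_1|Z|)$. As $K\Delta^{-0.3}+b\alpha_1=o(\alpha_0)$, the inequality follows from Lemma~\ref{lem:expand}.

At each port, group the edges by step, and subdivide the groups by the mark of the other end. These sets form a laminar family on each side of $B$. By integrality of flows, we can round the weights to $0$ or $1$ so that the weight of every group, every subgroup and every port is rounded up or down. Let $H$ be the resulting subgraph. It satisfies the hypotheses of Lemma~\ref{lem:expand} with $D=K$, $A=A_i$ and $\alpha=2\alpha_1$ for each $i\ge1$, and each port has at least $K/5$ edges of each step. Put $H^+=H\cup M_0$. Since $M_0$ covers the marked ports and avoids $P_0$, property (a) holds.

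\medskip\noindent\emph{Covering $J$.}
By K\"onig's theorem, $J$ is a union of $t$ partial permutations. Complete each to a permutation by joining its paths into one cycle with virtual arcs. This creates at most one loop in each, which we ignore.

Split each permutation into $2w$ matchings as follows. Order its arcs according to a proper three-colouring of them. Put each arc in turn into a uniformly random matching that contains no earlier arc touching it. This gives matchings $J_1,\dots,J_b$ covering $J$.

For each $i$, give the vertices random \emph{heights} in $\mathbb Z_q$. The tail and head of an arc of $J_i$ get heights $h$ and $h+1$, where $h$ is a uniform multiple of $2w$. Every other vertex gets a uniform height that is not $0$ or $1$ modulo $2w$. Apart from the vertex of a loop, each vertex then has a uniform height in $\mathbb Z_q$. Each height depends on $O(1)$ independent choices, and each choice affects $O(1)$ heights for a given $i$. By McDiarmid's inequality~\cite{McD} and Lemma~\ref{lem:lll}, we may assume that for each $i$, each height occurs $|X|/q+\Ot(\sqrt K)$ times among the other ends of each group or subgroup $X$ of edges of $H$.

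We now extend $J_1,\dots,J_b$ in turn. On the ports not covered by $J_i$, consider the unused arcs of $H$ that raise the $i$th height by one. Their degrees are $(1\pm\Delta^{-0.04})K/q$, and Lemma~\ref{lem:expand} applies with $D=K/q$, $A=A_i$ and $\alpha=\alpha_1$. Suppose a set $S$ on one side avoids $A_i$ and has $|N(S)|<|S|$. Then $Z=S\cup N(S)$ has $\partial(Z)\le2\Delta^{-0.04}D|Z|$, contradicting that lemma.

Hence $J_i$ extends to a partial permutation that covers every port outside $A_i$, and in which every arc raises the height by one. Since the ports of $A_*$ have degree $K-1$ in $H$, the arcs of $H$ left at the end have degrees at most $K+t-b$. Split them into $K+t-b$ further partial permutations.

\medskip\noindent\emph{Cutting the cycles.}
Call an arc of $H$ \emph{protected} if both its ends are. A path in $H$ that passes a block of four protected labels contains such an arc. Each cycle in the last $K+t-b$ partial permutations therefore has at least $g/w$ protected arcs. A cycle in one of the first $b$ passes through all heights. It thus contains $q/(2w)$ disjoint paths of $2w-1$ arcs of $H$, and so at least $q/(2w)$ protected arcs.

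Make each cycle a request, with this many protected arcs $uv$ as options and with footprints $\{u,v,\iota u,\iota v\}$. Lemma~\ref{lem:select} applies with $\eta=O(K/g+b/q)$. Move the chosen arcs into a matching $M_1$, and discard the virtual arcs. We are left with $K+t$ directed linear forests.

The matchings $M_0$ and $M_1$ are vertex-disjoint and lie in $P\setminus P_0$. Each arc of $M_0$ has an end $v$ for which $\iota v$ is covered by neither, so it lies on no cycle with the pairs. The arcs of $M_1$ have disjoint closed footprints. Hence $M_0\cup M_1$ is safe, which proves (b).
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have not proved Conjecture~\ref{conj} in full. Theorem~\ref{thm:main} does show that a counterexample of large degree must have a vertex in $\Delta^{3-o(1)}$ four-cycles. We end by discussing this remaining case and two stronger problems.

\paragraph{Dense spots}
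Our first $k$ forests have paths of average length $\Delta^{1+c}$, for some $c>0$, during the early steps of the construction. Such paths do not exist in a disjoint union of copies of $K_{\Delta+1}$, so some sparsity is necessary for this strategy. The hypothesis enters in two places: it makes the sets $Y$ in Lemma~\ref{lem:container} small, and it makes the walks in Lemma~\ref{lem:lengthen} spread out. To remove it, one would presumably have to combine our argument with methods for decomposing dense graphs.

\paragraph{Isomorphic forests}
Kronenberg, Letzter, Pokrovskiy and Yepremyan~\cite{KLPY} conjectured that in every large connected $\Delta$-regular graph, the $\lceil(\Delta+1)/2\rceil$ forests can be made isomorphic whenever divisibility allows. Our decomposition is far from balanced, since one forest is close to a matching. It would be interesting to know whether it can be balanced under the hypothesis of Theorem~\ref{thm:main}.

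\paragraph{Short paths}
When $\Delta$ is odd, the paths in an optimal decomposition of a $\Delta$-regular graph into $(\Delta+1)/2$ linear forests have average length exactly $\Delta$. This suggests the following analogue of Thomassen's theorem, which would also be a natural starting point for the isomorphism problem.

\begin{ques}
Can the forests in Theorem~\ref{thm:main} be chosen so that all their paths have length $O(\Delta)$?
\end{ques}

\end{document}
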